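\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remarks}{Remark}
\newcommand{\GF}{{\sf GF}}

\title{A Short Proof of Optimal Exact Repair for Distributed Storage Using Bivariate Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Minimum Storage Regenerating (MSR) codes are $(n,k)$ Maximum Distance Separable (MDS) codes that rebuild a lost node from $d$ survivors with the least possible download. Suh and Ramchandran showed that every node can be rebuilt \emph{exactly} when $k/n \leq 1/2$ and $d \geq 2k-1$, and that a field size of $2(n-k)$ is enough. We give a half-page proof of this theorem whose only tool is polynomial interpolation. The file is an unconstrained polynomial $F(x,y)$ with a separate degree bound in each variable, and node $a$ stores $F(a,z)+\lambda_a F(z,a)$. One argument repairs systematic and parity nodes alike, one argument serves every data collector, and no shortening or puncturing is needed. The proof also lowers the field size to $n$. Two separate generalizations treat $(a)$ arbitrary helper sets, over every field with more than $n$ elements; and $(b)$ the remaining cases with $k \leq 3$.
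\end{abstract}

\begin{IEEEkeywords}
Exact Repair, Minimum Storage Regenerating (MSR) Codes, Polynomial Interpolation
\end{IEEEkeywords}

\section{Introduction}

A storage system based on an $(n,k)$ MDS code spreads a file of $\mathcal{M}$ symbols over $n$ nodes so that any $k$ of them determine it. The usual way to replace a lost node is to decode the whole file, although only a fraction $1/k$ of it is wanted. \emph{Regenerating Codes} \cite{Dimakis} lower this cost by drawing a little data from each of $d$ helper nodes, where $k \leq d \leq n-1$. At minimum storage, the cutset bound gives the optimal node size $\alpha$ and repair bandwidth $\gamma$ as
\begin{align}
\label{eq-MSR}
(\alpha,\gamma)=\left(\frac{\mathcal{M}}{k},\; \frac{\mathcal{M}}{k}\cdot\frac{d}{d-k+1}\right).
\end{align}
We consider scalar codes, in which a helper sends one field symbol. Thus $\gamma=d$, $\alpha=d-k+1$ and $\mathcal{M}=k\alpha$.

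The schemes of \cite{Dimakis} allow the new node to differ from the lost one. Can (\ref{eq-MSR}) still be met if it must be an \emph{exact} copy? The main theorem of Suh and Ramchandran \cite[Theorems 2 and 3]{SR} says that it can, for all nodes, whenever $k/n \leq 1/2$ and $d \geq 2k-1$. Their code is deterministic and is defined over $\GF(q)$ for any prime power $q \geq 2(n-k)$. They also treat $k \leq 3$ as a side case.

This paper gives a shorter proof of that theorem, valid for every $q \geq n$ (Theorem~\ref{thm-main}). The idea is to regard the file as a polynomial $F(x,y)$ of degree less than $k$ in $x$ and less than $\alpha$ in $y$. To node $a$ we attach the \emph{cross} formed by the lines $y=a$ and $x=a$. The polynomial has $k$ degrees of freedom on the first line and $\alpha$ on the second, and the lines share one point. Hence the cross carries
\begin{align*}
k+\alpha-1=d
\end{align*}
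unknowns, one for each helper. We arrange that the content of node $a$, and every symbol sent to repair it, depends on this cross alone.

The whole proof is in Section~\ref{sec-framework}, and it uses nothing from the later sections. As in \cite{SR}, its repair scheme relies on systematic nodes being among the helpers, which is a restriction only when $d<n-1$. Section~\ref{sec-any} removes this restriction within the same bound of $2(n-k)$ on the field size. Section~\ref{sec-small} covers $k \leq 3$.

\section{Connection to Related Work}

Wu and Dimakis \cite{WuDimakis} brought interference alignment to the repair problem. Shah, Rashmi, Kumar and Ramchandran \cite{ShahITW,ShahIA} used it to build a Cauchy-matrix code with exact repair of systematic nodes. Suh and Ramchandran \cite{SR} generalized this code and repaired its parity nodes by computing the inverse of the encoding map. They start from $n=2k$, check the MDS property by Gaussian elimination, and reach the other parameters by puncturing. Interference in these schemes is cancelled with symbols from the surviving systematic nodes, so those nodes serve as helpers. For $d<n-1$ this requirement is implicit in \cite{SR} and explicit in \cite[Section V]{ShahIA}.

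The closest earlier proof, and the simplest we know at this field size, is that of Rashmi, Shah and Kumar \cite[Appendix A]{RSK} for $d=n-1$. It describes the same code through a square message matrix and its transpose; see also Chen and Shum \cite{ChenShum}. We take from this line of work the idea of adding a multiple of the transpose to the message. Indeed, for $n=2k$ our code is an instance of theirs (Remark~\ref{rem-same}). Our contribution is to remove three steps from its analysis:
\begin{enumerate}
\item \emph{The passage through a larger code.} A rectangular matrix cannot be added to its transpose, but $F(x,y)$ can be added to $F(y,x)$ whatever its two degrees are. All $(n,k,d)$ are therefore handled directly. This is also why the field size falls to $n$.
\item \emph{Cauchy minors and block elimination.} We examine the file at the points of the nodes that the data collector has chosen. It then makes no difference how many of them are systematic.
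\item \emph{Separate repair schemes for the two kinds of node.} Both become interpolation on a cross.
\end{enumerate}

The other standard route is the product-matrix MSR code \cite[Section V]{RSK}, which uses two symmetric matrices and shortening. It allows arbitrary helpers and also reaches $d=2k-2$. However, its Vandermonde form needs evaluation points with distinct $\alpha$th powers, so it does not give the field size of \cite{SR}. Kurihara and Kuwakado \cite{KK} avoid shortening by means of a structured message matrix, with $q \geq n\alpha$ as a sufficient field size. Lin, Chung, Han and Al-Naffouri \cite{Lin} also give a direct form and reduce the field size. In characteristic two, $q>n$ is known to suffice; see the account in \cite{Raviv}. We have not found such a bound for all fields in the literature.

Two further ingredients have precedents. Comparing the $(a,b)$ and $(b,a)$ entries to decode the file is a device of \cite[Section V]{RSK}. Bivariate polynomials were used by Wang and Zhang \cite{WangZhang} for cooperative minimum-bandwidth codes, and by Duursma and Wang \cite{DW} to restate the product-matrix code.

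\section{Interpolation for Distributed Storage Repair}

\begin{definition}[Exact-MSR Codes]
An $(n,k,d)$ \emph{E-MSR code} over $\GF(q)$ encodes $k\alpha$ symbols linearly into $n$ nodes of $\alpha=d-k+1$ symbols each, so that (i) any $k$ nodes determine the file; and (ii) the content of each node can be computed by downloading one symbol from each of $d$ other nodes.
\end{definition}

Such a code attains (\ref{eq-MSR}). We will say in each case which helper sets are allowed in (ii). By linearity, the MDS property (i) holds once we show that a file that gives zero at $k$ nodes is itself zero. By (i), the contents of any $k$ nodes can be taken as the information units, so every such code has a systematic form.

The proof of the main theorem needs one fact: a polynomial of degree less than $r$ is determined by its values at $r$ distinct points, and these values can be prescribed freely. Applied to each coefficient of $y$, this shows the same for a polynomial $F(x,y)$ with $\deg_x F<r$ and its restrictions $F(a,y)$ at $r$ distinct points $a$.

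\section{A Polynomial Framework for Exact-MSR Codes}
\label{sec-framework}

Let $2k-1 \leq d \leq n-1$, so that $\alpha \geq k$, and let $q \geq n$. If $k=1$, then over any field each node can store all $d$ file symbols, and any $d$ helpers can send one apiece. So assume $k \geq 2$. Then $q \geq 4$, and we can fix $\kappa \in \GF(q)\setminus\{0,1,-1\}$.

\subsection{Code Structure}

Label the nodes by $n$ distinct elements of $\GF(q)$. Set $\lambda_a=0$ for $k$ of them, the systematic nodes, and $\lambda_a=\kappa$ for the rest, the parity nodes. The file is any polynomial $F(x,y)$ with $\deg_x F<k$ and $\deg_y F<\alpha$. It has $k\alpha$ coefficients. Node $a$ stores
\begin{align}
\label{eq-code}
W_a(z)=F(a,z)+\lambda_a F(z,a).
\end{align}
Since $k \leq \alpha$, this polynomial has degree less than $\alpha$ and takes $\alpha$ symbols to store. The systematic nodes hold $k$ restrictions $F(a,z)$, which can be prescribed freely as the information units.

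\subsection{Systematic and Parity Node Repair}

Suppose node $a$ fails. Take any $d$ survivors of which at least $k-1$ are systematic, and let each helper $b$ send $W_b(a)$. Put
\begin{align*}
f(z)=F(z,a), \qquad g(z)=F(z,a)+\kappa F(a,z).
\end{align*}
A systematic helper $b$ has sent $f(b)$, and a parity helper $b$ has sent $g(b)$. Moreover,
\begin{align}
\label{eq-link}
\deg f<k, \qquad \deg g<\alpha, \qquad g(a)=(1+\kappa)f(a).
\end{align}
We have received either $k$ values of $f$ and $\alpha-1$ values of $g$, or $k-1$ values of $f$ and $\alpha$ values of $g$. So one of the two polynomials can be interpolated, and the other lacks a single value. Since $1+\kappa \neq 0$, (\ref{eq-link}) supplies that value at the new point $a$. We now know both polynomials, and hence $W_a=\kappa^{-1}(g-f)+\lambda_a f$.

\subsection{The MDS-Code Property}

Suppose $W_a=0$ for all $a$ in a set $K$ of $k$ nodes. For $a,b \in K$, equal or not, $W_a(b)=W_b(a)=0$ gives
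\begin{align*}
F(a,b)=-\lambda_a F(b,a)=\lambda_a\lambda_b F(a,b).
\end{align*}
As $\lambda_a\lambda_b \in \{0,\kappa^2\}$ differs from $1$, $F$ vanishes on $K \times K$. For $a \in K$, the polynomial $F(z,a)$ thus has $k$ roots, so it is zero. By (\ref{eq-code}), $F(a,z)=0$ as well. This holds for $k$ values of $a$, so $F=0$.

\subsection{Summary}

We have proved the following.

\begin{theorem}[$\frac{k}{n} \leq \frac{1}{2}$, $d \geq 2k-1$]
\label{thm-main}
Let $2k-1 \leq d \leq n-1$. For every prime power $q \geq n$, and in particular for every prime power $q \geq 2(n-k)$, there is an explicit systematic $(n,k,d)$ E-MSR code over $\GF(q)$. Every node can be repaired exactly from any $d$ survivors that include at least $k-1$ systematic nodes.
\end{theorem}

\begin{remarks}
This contains the main theorem of \cite{SR}. Any helper set that includes the surviving systematic nodes is allowed, and for $d=n-1$ the condition on helpers holds automatically.
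\end{remarks}

\begin{remarks}
\label{rem-same}
Let $n=2k$. Let $a_1,\dots,a_k$ be the systematic nodes, let $\ell_1,\dots,\ell_k$ be their Lagrange polynomials, and put $X_{ij}=F(a_i,a_j)$. A parity node $b$ then holds $W_b(a_j)=\sum_i \ell_i(b)(X_{ij}+\kappa X_{ji})$. Since $[\ell_i(b)]$ is a Cauchy matrix with rescaled rows and columns, this is the code structure of \cite{ShahITW,SR}. Its alignment property is visible in (\ref{eq-code}): in the repair of a systematic node $a$, each other information unit $F(a_i,z)$ enters the downloads only through the single symbol $F(a_i,a)$.
\end{remarks}

\section{Example}

We illustrate a $(5,2,4)$ code over $\GF(5)$, a field below the threshold $2(n-k)=6$. Nodes $0$ and $1$ are systematic, and $\kappa=2$. The file $F=1+2x+y+xy^2$ is stored as
\begin{gather*}
W_0=1+z, \qquad W_1=3+z+z^2,\\
W_2=1+3z+2z^2, \qquad W_3=3z+3z^2, \qquad W_4=4+2z+4z^2.
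\end{gather*}

If systematic node $0$ fails, we download $f(1)=3$ and $(g(2),g(3),g(4))=(1,0,4)$. Interpolation gives $g=3+4z$. Then $f(0)=g(0)/3=1$, so $f=1+2z$ and $W_0=3(g-f)=1+z$.

If parity node $3$ fails, we download $(f(0),f(1))=(4,0)$ and $(g(2),g(4))=(3,1)$. Interpolation gives $f=4+z$. Then $g(3)=3f(3)=1$, so $g=3+3z+z^2$ and $W_3=3(g-f)+2f=3z+3z^2$.

\section{Generalization: Arbitrary Helper Sets}
\label{sec-any}

Regenerating codes are often required to allow repair from \emph{any} $d$ survivors. This goes beyond the scheme of \cite{SR}, but it can be had at the same field size. We start from the product-matrix code \cite{RSK}, with the message shape of \cite{KK}. The new step is to let one of its two multipliers depend on both variables, which removes the need for distinct powers.

Let $k \geq 2$, $m=k-1$, $2k-1 \leq d \leq n-1$ and $q>n$. Label the nodes by distinct non-zero elements of $\GF(q)$. The multipliers come from the following lemma.

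\begin{lemma}
\label{lemma-mult}
There are polynomials $p(x)$ and $u(x,y)$ over $\GF(q)$, with $\deg p=m$, $\deg_x u \leq k$ and $\deg_y u \leq 1$, such that for all distinct non-zero $a,b \in \GF(q)$:
\begin{enumerate}
\item[(i)] $p(a) \neq 0$, and $p(x)$ is coprime to $u(x,a)$;
\item[(ii)] $\Delta(a,b):=p(a)u(b,a)-p(b)u(a,b) \neq 0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-mult}.
\end{IEEEproof}

The file is a pair of symmetric polynomials $S(x,y)$ and $T(x,y)$. We require that $S$ have degree less than $\alpha$ in each variable and no monomial divisible by $x^ky^k$. This leaves $\sum_{i=0}^{k-1}(\alpha-i)=k\alpha-\binom{k}{2}$ free coefficients. We require that $T$ have degree less than $m$ in each variable, which gives the other $\binom{k}{2}$. Put
\begin{align*}
G(x,y)=p(x)S(x,y)+u(x,y)T(x,y).
\end{align*}
Since $\alpha \geq k$, we have $\deg_x G<d$ and $\deg_y G<\alpha$. Node $a$ stores $G(a,y)$.

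\begin{theorem}[Arbitrary Helper Sets]
\label{thm-any}
Let $2k-1 \leq d \leq n-1$, and let $q$ be a prime power with $q>n$ or $q \geq 2(n-k)$. There is a deterministic $(n,k,d)$ E-MSR code over $\GF(q)$ in which any $d$ survivors can repair any node.
\end{theorem}
\begin{IEEEproof}
The case $k=1$ was settled in Section~\ref{sec-framework}. If $2(n-k) \leq q \leq n$, then $q=n=2k$ and $d=n-1$, so Theorem~\ref{thm-main} applies. Otherwise $q>n$, and we use the code above.

To repair node $a$, each helper $b$ sends $G(b,a)$. These $d$ values determine $G(x,a)$. Since $u(x,a)$ is invertible modulo $p(x)$ and $\deg T(x,a)<\deg p$, reduction modulo $p(x)$ yields $T(x,a)$, and then $S(x,a)$. By symmetry we know $T(a,y)$ and $S(a,y)$, and hence $G(a,y)$.

For the MDS property, suppose $G(a,y)=0$ for all $a$ in a set $K$ of $k$ nodes. For distinct $a,b \in K$, the equations $G(a,b)=G(b,a)=0$ in the unknowns $S(a,b)$ and $T(a,b)$ have determinant $\Delta(a,b) \neq 0$. So for each $a \in K$ the polynomial $T(a,y)$ has $m$ roots and is zero. It follows that $T=0$. As $p(a) \neq 0$, we get $S(a,y)=0$ for all $a \in K$. By symmetry, $\prod_{a \in K}(x-a)(y-a)$ divides $S$. If $S$ were non-zero, its lexicographically leading monomial would be divisible by $x^ky^k$. Hence $S=0$.
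\end{IEEEproof}

\section{Generalization: $k \leq 3$}
\label{sec-small}

For completeness we also recover the side result \cite[Theorem 4]{SR}. The only case that needs work is $k=3$, $d=4$, which \cite{SR} treats for $n=5$. No new construction is involved here: we use the product-matrix code of \cite{RSK} with suitable projective evaluation points.

\begin{lemma}[$(n,3,4)$ E-MSR Codes]
\label{lemma-534}
Let $n \geq 5$ and $q \geq n-1$. If $q$ is even or $n \geq 6$, there is an explicit $(n,3,4)$ E-MSR code over $\GF(q)$. For even $q$, any four survivors can serve as helpers.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-534}, which also lists the helper sets for odd $q$.
\end{IEEEproof}

\begin{theorem}[$k \leq 3$]
Let $k \leq 3$ and $k \leq d \leq n-1$. If $(n,k,d) \neq (5,3,4)$, there is a deterministic $(n,k,d)$ E-MSR code over every $\GF(q)$ with $q \geq 2(n-k)$. For $(5,3,4)$ there is one over the field of size $2(n-k)=4$.
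\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm-any} covers $d \geq 2k-1$. If $d=k$, then $\alpha=1$ and any scalar MDS code will do. We take a single parity check for $n=k+1$. For $n \geq k+2$ we have $q \geq 2(n-k) \geq n-1$, and we take a Reed--Solomon code on the projective line. There remains $k=3$, $d=4$, where again $q \geq n-1$ and Lemma~\ref{lemma-534} applies.
\end{IEEEproof}

\begin{remarks}
This meets the bound $2(n-k)$ of \cite[Theorem 4]{SR}. The particular $(5,3,4)$ codes of \cite{SR,Cullina} use the still smaller field $\GF(3)$.
\end{remarks}

\section{Conclusion}

For $k/n \leq 1/2$ and $d \geq 2k-1$, optimal exact repair follows from the single formula (\ref{eq-code}). A node is repaired by interpolating on two crossing lines, and the file is recovered by interpolating on a grid. Allowing the two variables different degrees replaces shortening and puncturing, and brings the field size down from $2(n-k)$ to $n$. A variant of the product-matrix code allows arbitrary helper sets over every field with more than $n$ elements.

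\appendices

\section{Proof of Lemma~\ref{lemma-mult}}
\label{app-mult}

Let $e=\gcd(m,q-1)$. We use the first of the following cases that applies.

\emph{Case 1: $e=1$.} Take $p=x^m$ and $u=1$. Condition (i) is clear, and $\Delta(a,b)=a^m-b^m \neq 0$.

\emph{Case 2: $k$ is odd or $q$ is even.} Take $p=x^m$ and $u=cx+y$, with $c$ to be chosen. Condition (i) holds because $p(a)=a^m$ and $u(0,a)=a$ are non-zero. With $t=a/b \notin \{0,1\}$,
\begin{align*}
\Delta(a,b)=b^k\left[(t^k-1)+c\,(t^{k-1}-t)\right].
\end{align*}
If $t^k-1$ and $t^{k-1}-t$ both vanished, we would have $t^k=t^2=1$, which forces $t=1$ when $k$ is odd or $q$ is even. So each of the $q-2$ values of $t$ excludes at most one $c \in \GF(q)$. Take any $c$ that is not excluded.

\emph{Case 3: $k$ is even, $q$ is odd and $e>1$.} Here $m$ is odd, so $e \geq 3$. Let $c$ generate the multiplicative group of $\GF(q)$. The non-zero $m$th powers are the powers of $c^e$, so neither $c$ nor $c^2$ is among them. Take $p=x^m-c$ and $u=(x-y)(x^m+c)$. Then $p(a) \neq 0$, so $p$ is coprime to $x-a$. It is also coprime to $x^m+c=p+2c$. This gives (i), and
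\begin{align*}
\Delta(a,b)=2(b-a)\left((ab)^m-c^2\right) \neq 0.
\end{align*}

\section{Proof of Lemma~\ref{lemma-534}}
\label{app-534}

Since $n \leq q+1$, we can choose pairwise independent vectors $\mathbf{v}_1,\dots,\mathbf{v}_n \in \GF(q)^2$. Define $\mathbf{w}_i=(s_i,t_i)$ as follows. If $q$ is even, square both coordinates of $\mathbf{v}_i$, so that $\det(\mathbf{w}_i,\mathbf{w}_j)=\det(\mathbf{v}_i,\mathbf{v}_j)^2$. If $q$ is odd, put $\mathbf{w}_i=\mathbf{v}_i$ for $i \leq n-2$, $\mathbf{w}_{n-1}=\mathbf{v}_n$ and $\mathbf{w}_n=\mathbf{v}_{n-1}$. In both cases the $\mathbf{w}_i$ are pairwise independent.

The six file symbols specify two symmetric bilinear forms $S$ and $T$ on $\GF(q)^2$. Node $i$ stores the two coefficients of the linear form $W_i=s_iS(\mathbf{v}_i,\cdot)+t_iT(\mathbf{v}_i,\cdot)$.

\subsection{Exact Repair}

To repair node $i$, helper $j$ sends $W_j(\mathbf{v}_i)=\Phi(\mathbf{w}_j,\mathbf{v}_j)$, where $\Phi$ is the bilinear form
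\begin{align*}
\Phi((s,t),\mathbf{v})=sS(\mathbf{v}_i,\mathbf{v})+tT(\mathbf{v}_i,\mathbf{v}).
\end{align*}
Since $W_i=\Phi(\mathbf{w}_i,\cdot)$, it is enough to show that a bilinear form $\Phi$ vanishing at the four helper pairs $(\mathbf{w}_j,\mathbf{v}_j)$ is zero.

For even $q$, take any four helpers. The binary cubic $\Phi((x^2,y^2),(x,y))$ has the same four coefficients as $\Phi$. It has four projective roots, so it is zero.

For odd $q$, take any three helpers among the first $n-2$ nodes and one among the last two. Since $n \geq 6$, this can be done while avoiding $i$. The binary quadratic $\Phi(\mathbf{v},\mathbf{v})$ has three projective roots and is zero, so $\Phi$ is a multiple of the determinant. The fourth pair is independent, so the multiple is zero.

\subsection{The MDS-Code Property}

Suppose three nodes store zero. For any two of them, $W_i(\mathbf{v}_j)=W_j(\mathbf{v}_i)=0$ and the independence of $\mathbf{w}_i,\mathbf{w}_j$ give $S(\mathbf{v}_i,\mathbf{v}_j)=T(\mathbf{v}_i,\mathbf{v}_j)=0$. For each of the three nodes $i$, the forms $S(\mathbf{v}_i,\cdot)$ and $T(\mathbf{v}_i,\cdot)$ therefore vanish on a basis. These $\mathbf{v}_i$ span $\GF(q)^2$, so $S=T=0$.

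\begin{thebibliography}{13}

\bibitem{Dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Transactions on Information Theory}, vol.~56, no.~9, 2010.

\bibitem{SR}
C.~Suh and K.~Ramchandran, ``Exact regeneration codes for distributed storage repair using interference alignment,'' arXiv:1001.0107, 2010.

\bibitem{WuDimakis}
Y.~Wu and A.~G. Dimakis, ``Reducing repair traffic for erasure coding-based storage via interference alignment,'' \emph{Proc. IEEE ISIT}, 2009.

\bibitem{ShahITW}
N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Explicit codes minimizing repair bandwidth for distributed storage,'' arXiv:0908.2984, 2009.

\bibitem{ShahIA}
N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Interference alignment in regenerating codes for distributed storage: Necessity and code constructions,'' arXiv:1005.1634, 2010.

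\bibitem{RSK}
K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Transactions on Information Theory}, vol.~57, no.~8, pp. 5227--5239, 2011; arXiv:1005.4178.

\bibitem{ChenShum}
J.~Chen and K.~W. Shum, ``Repairing multiple failures in the Suh-Ramchandran regenerating codes,'' arXiv:1302.1256, 2013.

\bibitem{KK}
M.~Kurihara and H.~Kuwakado, ``Generalization of Rashmi-Shah-Kumar minimum-storage-regenerating codes,'' arXiv:1309.6701, 2013.

\bibitem{Lin}
S.-J. Lin, W.-H. Chung, Y.~S. Han, and T.~Y. Al-Naffouri, ``A unified form of exact-MSR codes via product-matrix frameworks,'' \emph{IEEE Transactions on Information Theory}, vol.~61, no.~2, 2015.

\bibitem{Raviv}
N.~Raviv, ``Asymptotically optimal regenerating codes over any field,'' arXiv:1609.06420, 2016.

\bibitem{WangZhang}
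A.~Wang and Z.~Zhang, ``Exact cooperative regenerating codes with minimum-repair-bandwidth for distributed storage,'' arXiv:1207.0879, 2012.

\bibitem{DW}
I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998, 2020.

\bibitem{Cullina}
D.~Cullina, A.~G. Dimakis, and T.~Ho, ``Searching for minimum storage regenerating codes,'' \emph{Proc. Allerton Conference}, 2009.

\end{thebibliography}

\end{document}
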